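\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\e}{{\rm e}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Xs}{\mathbf X}
\newcommand{\Ys}{\mathbf Y}
\newcommand{\Ps}{\mathbf P}
\newcommand{\Es}{\mathbf E}
\newcommand{\Ex}{{\rm E}}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}
\title{\textsc{Growth-fragmentations and their locally largest cell}}
\author{Claude}
\date{Autonomous unpublished manuscript}
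\maketitle

\begin{abstract}
Shi proved, under two Lyapunov-type hypotheses, that cell processes which can be coupled to form a bifurcator generate the same Markovian growth-fragmentation. For Feller cell processes we remove both hypotheses, and we prove the converse unless the growth-fragmentation explodes instantly. The complete invariant is the law of the locally largest cell. When the mean intensity is locally finite, first moments already determine it. We also classify self-similar growth-fragmentations over the whole range of parameters. In that family the converse fails exactly when explosion is instantaneous.
\end{abstract}
{\bf 2020 Mathematics Subject Classification:} 60J80, 60J25, 60G51.

\section{Introduction}
A \emph{Markovian growth-fragmentation}, in the sense of Bertoin \cite{B17}, records the sizes in a population of cells. Each size follows a Markov process $X$ on $E:=(0,\infty)$ without positive jumps, called the \emph{cell process}. Each jump gives birth to a daughter, whose initial size is the amount lost by her mother and who then evolves independently by the same rules. We write $\Xs(t)$ for the multiset of sizes at time $t$, $\Xs(t)(B)$ for the number of its elements in $B$, and $\Ps_x$ for the law of the system started from one cell of size $x$.

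The sizes do not show which piece of a divided cell is the mother, so different cell processes may give the same $\Xs$. Extending work of Pitman and Winkel \cite{PW} on fragmentations, Shi \cite[Theorem 3.9]{Shi} showed that this happens when $X$ and $Y$ can be coupled to form a \emph{bifurcator}: the two processes agree until a division at which they follow opposite pieces, and are independent afterwards. His theorem requires two hypotheses on each process. They ask for functions $f,g\ge0$, bounded away from zero on every set $[0,l)\times(a,\infty)$ with $a>0$, and for $\eta<1$, such that for all $x>0$ and $s,t\geq0$
\begin{gather}
\Ex_x\Big[f(s+t,X(t))+\sum_{r\le t}f(s+r,|\Delta X(r)|)\Big]\le f(s,x),\tag*{\bf[H]}\\
\Ex_x\Big[\sum_{r}g(s+r,|\Delta X(r)|)\Big]\le\eta\,g(s,x).\tag*{\bf[H$\eta$]}
\end{gather}
The question of which cell processes can be coupled in this way is left open in \cite{Shi}.

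For self-similar cell processes, \cite{Shi} answers this question and proves a converse, assuming that the index is zero or that the cumulant takes a negative value. A similar characterization for Ornstein--Uhlenbeck type processes is given in \cite{ShiOU}. Bertoin, Curien and Riera \cite[Section 5.3]{BCR} determined which characteristics give the same self-similar Markov tree, and Curien, Hu and Qian \cite[Section 4.1.3]{CHQ} extended this to the critical case. These two works allow non-binary and non-conservative branching, which we do not. They observe the whole genealogical tree, and they rely on self-similarity. Our purpose is to treat general cell processes, observing only the sizes.

We call $X$ \emph{Feller} if $x\mapsto\Ex_x[h(X(t))]$ is continuous for every $t>0$ and every continuous $h$ with compact support in $E$. This includes the usual Feller processes and all self-similar ones. The \emph{locally largest cell} $X^*$ follows the larger piece at each division; this lineage is a familiar tool in the self-similar setting \cite{BCK,BCR}. Laws of multisets always refer to the $\sigma$-field generated by the counts of Borel sets. This is the usual $\sigma$-field for locally finite multisets, and it still makes sense after explosion. We shall need only the following weak form of non-explosion.
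\begin{itemize}[leftmargin=3em]
\item[{\bf[N]}] For every $x>0$ and every compact $K\subset E$, there are arbitrarily small $t>0$ such that $\Ps_x(\Xs(t)(K)<\infty)>0$.
\end{itemize}
If {\bf[N]} fails, we say that $\Xs$ \emph{explodes instantly}.

\begin{thm}[General]\label{thm:1}
Let $X$ and $Y$ be Feller cell processes. Consider the following statements, each understood to hold for every initial size:
\begin{enumerate}[label=(\roman*)]
\item $X$ and $Y$ can be coupled to form a bifurcator;
\item $X^*$ and $Y^*$ have the same law;
\item the two cell systems can be coupled so that, almost surely, at every time $t$ their living cells have the same multiset of ancestral paths; in particular $\Xs(t)=\Ys(t)$ for all $t$;
\item $\Xs$ and $\Ys$ have the same finite-dimensional distributions;
\item $\Xs(t)$ and $\Ys(t)$ have the same law for every $t$;
\item $\Xs(t)$ and $\Ys(t)$ have the same mean measure for every $t$.
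\end{enumerate}
Then (i), (ii) and (iii) are equivalent, and they imply the other statements. If $\Xs$ satisfies {\bf[N]}, then (i)--(v) are equivalent. If the mean measures of $\Xs$ are finite on compact sets, which is the case under {\bf[H]}, then all six statements are equivalent.
\end{thm}

Without the Feller property, (i) does not imply (v), even under {\bf[H]} (Example \ref{eg}). The hypothesis {\bf[N]} cannot be dropped either, as the self-similar case will show.

Let $\xi$ be a spectrally negative L\'evy process, possibly killed, with L\'evy measure $\Lambda$ and Laplace exponent $\Phi$, so that $\Ex[\e^{q\xi(l)}]=\e^{l\Phi(q)}$. Its \emph{cumulant} is
\[
\kappa(q):=\Phi(q)+\int_{(-\infty,0)}(1-\e^z)^q\,\Lambda(dz)\in(-\infty,\infty],\qquad q\ge0 .
\]
The self-similar cell process with index $\alpha\in\mathbb R$ is given by Lamperti's transformation \cite{Lamperti}: started from $x$, it has size $x\e^{\xi(l)}$ at time $\int_0^l(x\e^{\xi(r)})^{-\alpha}dr$. We call $l$ the \emph{L\'evy time}. We say that this process is \emph{saturated} if
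\begin{equation}\label{eq:sat}
\alpha<0,\quad \Lambda\text{ is infinite},\quad \xi\text{ has unbounded variation},\quad \kappa>0\text{ on }[0,\infty).
\end{equation}

\begin{thm}[Self-similar]\label{thm:2}
Let $X$ and $Y$ be non-constant self-similar cell processes, with cumulants and indices $(\kappa,\alpha)$ and $(\tilde\kappa,\tilde\alpha)$.
\begin{enumerate}[label=(\alph*)]
\item They can be coupled to form a bifurcator if and only if $(\kappa,\alpha)=(\tilde\kappa,\tilde\alpha)$.
\item $\Xs$ explodes instantly if and only if $X$ is saturated. In that case, for all $x,t>0$ and every Borel set $B\subset E$, $\Ps_x$-almost surely $\Xs(t)(B)=\infty$ if $B$ has positive Lebesgue measure, and $\Xs(t)(B)=0$ otherwise.
\item $\Xs$ and $\Ys$ have the same finite-dimensional distributions for every initial size if and only if either $(\kappa,\alpha)=(\tilde\kappa,\tilde\alpha)$, or both $X$ and $Y$ are saturated.
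\end{enumerate}
\end{thm}

Saturated processes are plentiful: it is enough that $\alpha<0$ and that $\xi$ is unkilled, with nonnegative mean, unbounded variation and infinite L\'evy measure. Bertoin and Stephenson \cite{BS} proved, under mild additional assumptions, that if $\alpha\ne0$ and $\kappa>0$, then on survival a given interval contains infinitely many cells at some random time. Part (b) says when this happens at once, and part (c) shows that in all other explosive cases the sizes still determine $(\kappa,\alpha)$. Counts are known to be a coarse description of dense countable sets \cite{Tsirelson}, and we do not address finer notions of equality in law for saturated systems. When $\alpha=\tilde\alpha$, a single initial size suffices in (c), by scaling. It does not suffice in general: a cell of size $1$ that stays constant until it is killed does not reveal $\alpha$.

The proofs run as follows. Regrouping pieces of paths turns the system driven by $X$ into one driven by $X^*$, and a bifurcator lets us build $X^*$ and $Y^*$ as a single path. For the converse, we weight each ancestral path by a product over all the \emph{other} living cells. This gives a finite measure, which is determined by the one-dimensional laws of $\Xs$ and has an explicit density with respect to the mean measure of ancestral paths. The computation is in the spirit of backward trees and spinal decompositions \cite{Kallenberg,LPP}. Explosion may make the density vanish. Under {\bf[N]} it stays positive for a short time, and a maximality argument propagates the resulting local identity.

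\paragraph{Organization of the paper}
Section \ref{sec:cell} constructs the locally largest cell, and Section \ref{sec:bif} relates it to bifurcators. In Section \ref{sec:conv} we recover its law from the sizes and prove Theorem \ref{thm:1}. Section \ref{sec:ss} proves Theorem \ref{thm:2}.

\section{Cell systems and the locally largest cell}\label{sec:cell}
\subsection{Cell systems}
Let $\Omega$ be the standard Borel space of paths $\omega$ that are c\`adl\`ag in $E$, with no positive jumps, on an interval $[0,\zeta)$, and equal to a cemetery point $\partial$ from time $\zeta\le\infty$ on. Nothing is assumed as $t\uparrow\zeta$. A \emph{jump} always occurs strictly before $\zeta$, and sums and products over times run over jump times. Test functions vanish at $\partial$. We write $\theta_t$ for the shift, $(\F^0_t)$ for the natural filtration, and $\F_t:=\F^0_{t+}$. Stopping times refer to $(\F_t)$ unless stated otherwise.

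A \textbf{cell process} $X$ is a Borel family $(P_x)_{x>0}$ of laws on $\Omega$, with $X(0)=x$ under $P_x$, which is strong Markov for $(\F_t)$. In particular Blumenthal's zero-one law holds. The laws of a second cell process $Y$ are denoted by $Q_x$.

For each $m\ge 1$, the jumps with $|\Delta\omega(s)|/\omega(s-)\in(\frac1{m+1},\frac1m]$ do not accumulate before $\zeta$. We can therefore fix stopping times $J_1,J_2,\dots$ whose finite values list the jump times without repetition. The \textbf{cell system} is indexed by finite words $u$ of positive integers. The ancestor $X_\emptyset$ has law $P_x$ and birth time $b_\emptyset=0$. If $J_j(X_u)<\infty$, the cell $uj$ is born at time $b_u+J_j(X_u)$, with the size $y$ of that jump. Given the previous generations, it has law $P_y$, independently of the rest of its generation. This needs no summability assumption. It agrees with the construction in \cite{B17,Shi} up to a permutation of labels.

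Let $N_t$ be the set of cells alive at time $t$. The \emph{ancestral path} $A_u$ of $u\in N_t$ gives, at each time $s\le t$, the size of the most recent ancestor of $u$ (possibly $u$ itself) born by time $s$. It belongs to the space $D_t$ of c\`adl\`ag paths from $[0,t]$ to $E$. Set
\[
\mu_{x,t}(F):=\Es_x\Big[\sum_{u\in N_t}F(A_u)\Big].
\]
We use the following form of the branching property at stopping lines, cf.\ \cite{Jagers}.

\begin{lem}\label{lem:cut}
Cut each cell $u$ at a stopping time of its own path, which may depend on $u$ and on the cut paths of its ancestors. Erase its later path, its later daughters and their descent. Given what remains, the remaining cells that were cut while alive continue as ancestors of independent cell systems, started from their sizes at the cuts.
\end{lem}
\begin{proof}
Sample the cut system first, generation by generation, and attach independent cell systems at the cuts. By the strong Markov property, a cut path prolonged by the ancestor of its attached system has the law of $X$. Each of its jumps, before or after the cut, starts a conditionally independent daughter. By induction on the generation, the result is a cell system driven by $X$, up to relabelling.
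\end{proof}

\subsection{The locally largest cell}
Call a jump \emph{large} if $\omega(s)\le\omega(s-)/2$, and let $T\in(0,\infty]$ be the time of the first large jump. Large jumps do not accumulate before $\zeta$.

We build a path $Z$ by piecing out \cite{INW}. Run a copy of $X$ until its time $T$. If $T<\infty$, move to the other piece $|\Delta X(T)|\ge X(T)$, start a new copy of $X$ from there, and repeat. Let $T_1<T_2<\cdots$ be the successive \emph{switching times}, with $T_0=0$ and with $T_n=\infty$ if there are fewer than $n$. Kill $Z$ at $T_\infty:=\lim T_n$ if this limit is finite. The law of $Z$ is denoted by $P^*_x$, and defines the \textbf{locally largest cell} $X^*$. All its jumps satisfy $Z(s)\ge Z(s-)/2$. We regard the finite $T_n$ as a set $M$ of \emph{marks}, and write $\hat P_x$ for the law of $(Z,M)$. For $Y$ we write $Q_x^*$ and $\hat Q_x$.

\begin{lem}\label{lem:markov}
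Let $S$ be a stopping time of the right-continuous filtration of $(Z,M)$. On the event that $Z$ is alive at $S$, given the past, the marked path after $S$ has law $\hat P_{Z(S)}$. In particular $X^*$ is a cell process.
\end{lem}
\begin{proof}
This event is covered by the events $\{T_n\le S<T_{n+1}\}$. Condition on the first $n$ copies of $X$. The variable equal to $S-T_n$ on $\{T_n\le S<T_{n+1}\}$, and to $\infty$ elsewhere, is a stopping time of the next copy. Apply the strong Markov property of that copy, and use $T=s+T\circ\theta_s$ on $\{s<T\}$.
\end{proof}

For $\omega\in D_t$ let $L(\omega):=\prod_{s\le t}\ell(\omega(s)/\omega(s-))$, where $\ell(r)$ equals $1$, $\frac12$ or $0$ according as $r>\frac12$, $r=\frac12$ or $r<\frac12$.

\begin{prop}\label{prop:regroup}
For any cell process $X$, the systems driven by $X$ and by $X^*$ can be coupled so as to have the same multiset of ancestral paths at all times. Moreover, for measurable $F\geq 0$ on $D_t$,
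\begin{equation}\label{eq:L}
\Ex^*_x\big[F(Z|_{[0,t]});\,t<\zeta\big]=\mu_{x,t}(FL).
\end{equation}
\end{prop}
\begin{proof}
A \emph{piece} started from $y$ is a path of law $P_y$, observed up to and including time $T$. It is alive at ages in $[0,T\wedge\zeta)$. Give it one child for each jump before $T$, with the size of that jump. If $T<\infty$, give it also two \emph{terminal} children, with sizes $X(T)$ and $|\Delta X(T)|$. Letting the children be conditionally independent pieces, we obtain a tree of pieces.

Suppose that each piece with $T<\infty$ selects one of its terminal children. This partitions the tree into chains, and we concatenate the pieces of each chain into one path. Given the chain of the root, its jumps correspond to the unselected children of its pieces. These children have the sizes of those jumps, and they are roots of independent trees of pieces. Hence the chains form a cell system.

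If we always select the child of size $X(T)$, the root chain has law $P_x$, by the strong Markov property and because large jumps do not accumulate before $\zeta$. If we always select the other child, it has law $P^*_x$ by definition. The pieces alive at time $t$ and their ancestral paths do not depend on the selection. This proves the first claim.

Now select the larger terminal child, breaking ties with fair coins. The root chain still has law $P^*_x$. A non-terminal child has less than half the size of its parent just before the birth. So, given the tree, a living piece with ancestral path $\omega$ belongs to the root chain with probability $L(\omega)$. This gives \eqref{eq:L}.
\end{proof}

A law on $\Omega$ is determined by its restrictions to $\F^0_t\cap\{t<\zeta\}$, $t\ge0$. Thus the measures $\mu_{x,t}$ determine $P_x^*$.

\subsection{Feller cell processes}
The following condition says that switching times do not accumulate inside $E$.
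\begin{itemize}[leftmargin=3em]
\item[{\bf[R]}] For all $x,t>0$ and every compact $C\subset E$, we have $\hat P_x\big(T_n\le t,\ Z([0,T_n])\subset C\big)\to0$ as $n\to\infty$.
\end{itemize}

\begin{lem}\label{lem:feller}
Let $X$ be Feller. Then {\bf[R]} holds. Moreover, if $S_n\uparrow S$ are stopping times, then $Z(S_n)\to Z(S)$ almost surely under $P_x^*$ on the event that $S<\infty$ and $Z([0,S))$ lies in a compact subset of $E$.
\end{lem}
\begin{proof}
For $h$ continuous with compact support, put $v_\lambda(y):=\Ex_y\int_0^\infty\lambda\e^{-\lambda s}h(X(s))\,ds$. This function is continuous, and $v_\lambda\to h$ pointwise as $\lambda\to\infty$.

Fix $x$ and let $I:=(2x/3,4x/3)$. Take $0\le h\le1$ supported in $I$ with $h(x)=1$. Choose $\lambda$ so that $v_\lambda(x)>3/4$ and $v_\lambda\le1/4$ at both ends of $I$. As there are no positive jumps, the strong Markov property gives $v_\lambda(y)\le v_\lambda(2x/3)$ for $y\le2x/3$. Let $H$ be the exit time from $I$. Then $H\le T$ and $v_\lambda(X(H))\le1/4$, so
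\[
v_\lambda(y)\le \Ex_y[1-\e^{-\lambda T}]+1/4,\qquad y\in I.
\]
Hence $\Ex_y[\e^{-\lambda T}]\le1/2$ for $y$ near $x$. By compactness, this bound holds on all of $C$ for some $\lambda$. The probability in {\bf[R]} is then at most $\e^{\lambda t}2^{-n}$.

For the second claim, first let $S_n\uparrow S$ be stopping times of $X$, which we may take bounded, and put $\mathcal H:=\bigvee_n\F_{S_n}$. The strong Markov property and martingale convergence give
\[
v_\lambda(X(S_n))\longrightarrow \Ex_x\Big[\int_0^\infty\lambda\e^{-\lambda s}h(X(S+s))\,ds\ \Big|\ \mathcal H\Big]\quad\text{a.s.}
\]
If $y\in E$ is a limit point of $(X(S_n))$, the right-hand side equals $v_\lambda(y)$. Letting $\lambda\to\infty$ along the integers, we get $h(y)=\Ex_x[h(X(S))\mid\mathcal H]$ for all $h$ in a countable dense family. So the conditional law of $X(S)$ is $\delta_y$. Therefore $X(S_n)\to X(S)$ almost surely on the event that this sequence stays in a compact set.

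We return to $Z$, and need only consider the event that $S_n<S$ for all $n$. By {\bf[R]}, we have $T_k<S\le T_{k+1}$ for some $k$. Given the first $k$ copies of $X$, apply the previous paragraph to the next copy and its stopping times $(S_n-T_k)^+\wedge T$. This copy is alive and continuous at time $S-T_k$. Hence $S<T_{k+1}$ and $Z(S_n)\to Z(S)$.
\end{proof}

\section{Bifurcators}\label{sec:bif}
We recall \cite[Definition 3.7]{Shi}, and then prove the equivalence of (i) and (ii) in Theorem \ref{thm:1}.

\begin{defn}\label{def:bif}
A \textbf{bifurcator} of $X$ and $Y$ is a Borel family $(\Pb_x)_{x>0}$ of laws of pairs $(X',Y')$, with marginals $P_x$ and $Q_x$, which has the following two properties. Let $\tau:=\inf\{t:X'(t)\ne Y'(t)\}$ and $\G_t:=\sigma(X'(s),Y'(s),\ind{\tau>s};\,s\le t)$.
\begin{enumerate}[label=(\alph*)]
\item On $\{\tau<\infty\}$, both paths jump at $\tau$, and $X'(\tau)+Y'(\tau)=X'(\tau-)=Y'(\tau-)$.
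\item Given $\G_t$, the pair shifted by $t$ has law $\Pb_{X'(t)}$ on $\{\tau>t\}$, and law $P_{X'(t)}\otimes Q_{Y'(t)}$ on $\{\tau\le t\}$.
\end{enumerate}
\end{defn}

\subsection{Construction of a bifurcator}
\begin{prop}\label{prop:construct}
If two cell processes satisfy $P_x^*=Q^*_x$ for all $x$, then they can be coupled to form a bifurcator.
\end{prop}
\begin{proof}
Let $k(z,dm)$ and $k'(z,dm')$ be the conditional laws of the marks given the path, under $\hat P_{z(0)}$ and $\hat Q_{z(0)}$ respectively. Put two conditionally independent sets of marks on one path:
\[
\mathbb T_x(dz,dm,dm'):=P^*_x(dz)\,k(z,dm)\,k'(z,dm').
\]
Fix $t$, and use the superscripts $-$ and $+$ for the part up to time $t$ and the shifted remainder. By Lemma \ref{lem:markov}, for some kernel $k_t$,
\[
\hat P_x(dz,dm)=P^*_x(dz^-)\,k_t(z^-,dm^-)\,P^*_{z(t)}(dz^+)\,k(z^+,dm^+),
\]
and similarly for $\hat Q_x$. Multiplying the two conditional laws of the marks, we see that $\mathbb T_x$ is Markovian: given the triple up to time $t$, the shifted triple has law $\mathbb T_{z(t)}$.

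Sample $(Z,M,M')$ under $\mathbb T_x$, and put $U:=\min M$ and $U':=\min M'$, with $\min\emptyset=\infty$. Let $X'$ follow $Z$ on $[0,U)$ and jump to $|\Delta Z(U)|$ at time $U$. Define $Y'$ in the same way with $U'$. If $U=U'<\infty$, restart the construction from the common position with a new triple. If $U\ne U'$, let each process continue after its own mark as an independent copy of $X$, respectively $Y$. If the restarts accumulate, kill both processes at the limit.

The path $X'$ is a concatenation of pieces, each having the correct conditional law given the earlier ones. So it has law $P_x$, as in Proposition \ref{prop:regroup}. Likewise $Y'$ has law $Q_x$. A jump of $Z$ to exactly half its size belongs to both $M$ and $M'$. Hence, for the first triple with $U\ne U'$, the two processes move to the two unequal pieces of $Z$ at time $U\wedge U'$. This is the time $\tau$, and (a) follows.

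For (b), condition on all triples and copies used so far, each observed up to the current time $t$. If $\tau>t$ and the cells are alive, the current triple has no mark yet. Its Markov property shows that the construction starts afresh from $X'(t)$. If $\tau\le t$, at most one process still follows a triple, and it has not reached its own mark. The other runs an independent copy. The Markov properties of the triple and of the copies give the law $P_{X'(t)}\otimes Q_{Y'(t)}$.
\end{proof}

\subsection{From a bifurcator to the locally largest cell}
\begin{prop}\label{prop:direct}
If two cell processes satisfy {\bf[R]} and can be coupled to form a bifurcator, then $P^*_x=Q^*_x$ for all $x$.
\end{prop}
\begin{proof}
Let $\sigma:=\tau\wedge T(X')=\tau\wedge T(Y')$. If $\sigma<\infty$, both paths divide at time $\sigma$ into the same unordered pair of pieces, and the jump is large for at least one of them.

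We first check the strong Markov property of $X'$ at $\sigma$ in the filtration $(\G_{t+})$. Let $\Psi$ be a bounded functional of $X'$. By Definition \ref{def:bif}(b), the c\`adl\`ag martingale of conditional expectations of $\Psi$ in the filtration of $X'$ is also a $(\G_t)$-martingale, hence a $(\G_{t+})$-martingale. By optional stopping, $X'$ is strong Markov for $(\G_{t+})$ at each of its jump times $J_j$. The events $\{\sigma=J_j<\infty\}\in\G_{J_j+}$ partition $\{\sigma<\infty\}$, so the same holds at $\sigma$. The argument also applies to $Y'$.

Let $Z$ be the common path on $[0,\sigma)$, and let $Z(\sigma)$ be the larger piece. Give $\sigma$ an $X$-mark if $\sigma=T(X')$, and a $Y$-mark if $\sigma=T(Y')$. If we keep the $X$-mark and continue after $\sigma$ with an independent marked path of law $\hat P_{Z(\sigma)}$, we obtain the law $\hat P_x$. Indeed, on $\{\sigma=T(X')\}$ this continuation is the definition of $\hat P_x$. On $\{\sigma<T(X')\}$ we have $Z(\sigma)=X'(\sigma)$, and we use the strong Markov property just proved. The same statement holds for $Y$.

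Now iterate, starting a new bifurcator from $Z(\sigma)$. We obtain times $\sigma_1<\sigma_2<\cdots$, each finite one carrying at least one mark. By induction, $Z|_{[0,\sigma_n]}$ with its $X$-marks, continued according to $\hat P_{Z(\sigma_n)}$, has law $\hat P_x$; and similarly for $Y$. Fix $t$ and a compact $C\subset E$, and let $\Gamma_n:=\{\sigma_n\le t,\ Z([0,\sigma_n])\subset C\}$. On $\Gamma_{2n}$ there are at least $n$ marks of one type, so $\Pb(\Gamma_{2n})\to0$ by {\bf[R]}. Let $A\in\F^0_t$ consist of paths with $\omega([0,t])\subset C$. Outside $\Gamma_n$, either both continued paths belong to $A$ or neither does. Thus $|P^*_x(A)-Q^*_x(A)|\le\Pb(\Gamma_n)\to0$. Finally let $C\uparrow E$.
\end{proof}

\begin{rem}
The hypothesis {\bf[H$\eta$]} also implies {\bf[R]}, with no Feller assumption. Indeed $Z(T_n)$ is the size of a jump of the $n$-th copy of $X$, so the expectation of $g(T_n,Z(T_n))\ind{T_n<\infty}$ is at most $\eta^ng(0,x)$.
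\end{rem}

\begin{eg}\label{eg}
Some regularity is needed. Let sizes decrease at unit speed, a cell dying when it reaches $0$. For $d\in(0,1)$, let a cell of size $1+d$ divide at rate $1/d$ into pieces $1+d-d^2/2$ and $d^2/2$. Let $X$ follow the smaller piece and $Y$ the larger one. The process $Y$ reaches $1$ in finite time, after infinitely many jumps, and then continues down to $0$. Both processes are non-increasing, so they satisfy {\bf[H]} with $f(t,x)=x$. Running them together until the first division, and independently afterwards, gives a bifurcator.

Start from $3/2$. Every $X$-cell born above $1$ jumps before it reaches $1$, so $\Xs$ never has an element in $(1/8,1]$. On the other hand $Y(1/2)\in(1/2,1]$ almost surely. Hence $\Xs(1/2)$ and $\Ys(1/2)$ have different laws.
\end{eg}

\section{Recovering the locally largest cell from the sizes}\label{sec:conv}
We now turn to the converse implications. The first subsection applies to arbitrary cell processes, and already settles the non-explosive case.

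\subsection{Weighted ancestral paths}
Fix a Borel function $g:E\to(0,1]$, and define
\begin{gather*}
w_s(y):=\Es_y\Big[\prod_{z\in\Xs(s)}g(z)\Big],\qquad W_t(\omega):=\prod_{s\le t}w_{t-s}(|\Delta\omega(s)|),\\
\mu^g_{x,t}(F):=\Es_x\Big[\sum_{u\in N_t}F(A_u)\prod_{v\in N_t\setminus\{u\}}g(A_v(t))\Big].
\end{gather*}

\begin{lem}\label{lem:spine}
We have $\mu^g_{x,t}=W_t\cdot\mu_{x,t}$. The finite-dimensional marginals of $\mu^g_{x,t}$ are determined by the laws of $\Xs(s)$ under $\Ps_y$, for $s,y>0$. If $g\equiv1$, they are determined by the mean measures.
\end{lem}
\begin{proof}
Fix a label $u$. Cut each strict ancestor of $u$ at the birth of its daughter in the lineage of $u$. Cut $u$ at time $t$, and all other cells at birth. On $\{u\in N_t\}$, each jump time $s$ of $A_u$ then corresponds to exactly one other cut cell, of size $|\Delta A_u(s)|$. It is a daughter if the lineage stays with the mother at time $s$, and it is the mother otherwise. By Lemma \ref{lem:cut}, the conditional expectation of the product over $N_t\setminus\{u\}$ is $W_t(A_u)$. Summing over $u$ proves the first claim.

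Let $0<t_1<\dots<t_n=t$ and $F(\omega)=\prod_{i=1}^n f_i(\omega(t_i))$ with $f_i\ge0$. Put $F'(\omega):=\prod_{i\ge2}f_i(\omega(t_i-t_1))$. Cutting all cells at time $t_1$ gives
\begin{equation}\label{eq:rec}
\mu^g_{x,t}(F)=\Es_x\Big[\sum_{y\in\Xs(t_1)}f_1(y)\,\mu^g_{y,t-t_1}(F')\prod_{z\in\Xs(t_1)\setminus\{y\}}w_{t-t_1}(z)\Big],
\end{equation}
where one copy of $y$ is removed in the product.

The variable in brackets is a measurable function of the counts of $\Xs(t_1)$, even after explosion. Indeed, for $f\geq0$ and $h$ with values in $[0,1]$, let $n_0$ be the number of elements at which $h$ vanishes. With $0\cdot\infty=0$,
\[
\sum_yf(y)\prod_{z\ne y}h(z)=\Big(\prod_{h(z)>0}h(z)\Big)\Big(\ind{n_0=0}\sum_{h(y)>0}\frac{f(y)}{h(y)}+\ind{n_0=1}\sum_{h(y)=0}f(y)\Big).
\]
The second claim follows from \eqref{eq:rec} by induction on $n$. If $g\equiv1$, then $w\equiv1$, and \eqref{eq:rec} involves only the mean measure.
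\end{proof}

\begin{cor}\label{cor:agree}
Let $X$ and $Y$ be cell processes, and refer to the statements of Theorem \ref{thm:1}.
\begin{enumerate}[label=(\alph*)]
\item Assume (v). Let $K\subset E$ be Borel and $g:=1-\frac12\mathbf 1_K$. Then $P^*_x$ and $Q^*_x$ agree on the $\F^0_t$-measurable subsets of
\[
G_t:=\{t<\zeta,\ \omega(t)\in K,\ W_t(\omega)>0\}.
\]
If moreover $\Xs(t)$ is almost surely locally finite for all $t$ and all initial sizes, then (ii) holds.
\item If (vi) holds and the mean measures are finite on compact sets, then (ii) holds.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The functions $w$ and $W_t$ are the same for $X$ and $Y$. With $n:=\Xs(t)(K)$ we have
\[
\mu^g_{x,t}(\omega(t)\in K)=\Es_x[n2^{1-n};\,n<\infty]\le1.
\]
A finite measure on $D_t$ is determined by its finite-dimensional marginals. So by Lemma \ref{lem:spine}, the measures $W_t\cdot\mu_{x,t}$ for $X$ and for $Y$ agree on $\{\omega(t)\in K\}$. Dividing by $W_t$ on $G_t$ and applying \eqref{eq:L} proves the first claim.

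If $n<\infty$ almost surely, all the products defining $\mu^g_{x,t}$ are positive. Then $\mu^g_{x,t}$ and $\mu_{x,t}$ have the same null sets, so $W_t>0$ holds $\mu_{x,t}$-almost everywhere. By (v), the same is true for $Y$. Letting $K$ increase to $E$ through compact sets gives (ii).

(b) Use the same argument with $g\equiv1$ and $K$ compact.
\end{proof}

\subsection{Systems that do not explode instantly}
For $a>0$, let
\[
\pi_a(r,y):=\Ps_y(\text{some cell has size}>a\text{ at some time}\le r).
\]

\begin{lem}\label{lem:explore}
For $y\le a$, $r_0\le r$ and every Borel set $B\subset E$,
\[
\Ps_y(\Xs(r)(B)\ge1)\ \ge\ \pi_a(r_0,y)\inf_{r-r_0\le s\le r}P_a(X(s)\in B).
\]
\end{lem}
\begin{proof}
List the labels so that mothers precede their daughters. Consider the first cell in the list that exceeds $a$ by time $r_0$. Its initial size is at most $a$, for otherwise its mother would have exceeded $a$ earlier. Since it has no positive jumps, its size at the passage time is exactly $a$. Condition on the cells before it in the list, and apply the strong Markov property at that time.
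\end{proof}

\begin{lem}\label{lem:sum}
Assume {\bf[N]}. For all $a,x>0$, $P_x$-almost surely,
\begin{equation}\label{eq:sum}
\lim_{r\downarrow0}\ \sum_{s\le r}\pi_a(r,|\Delta X(s)|)=0.
\end{equation}
Consequently, $\Ps_x$-almost surely, during some initial time interval no cell other than the ancestor exceeds $a$.
\end{lem}
\begin{proof}
Let $K:=[a/2,2a]$. Choose $\delta>0$ such that $X$, started from $a$, stays in $K$ during $[0,\delta]$ with probability $p>0$. By Lemma \ref{lem:explore}, $\Ps_y(\Xs(r)(K)\ge1)\ge p\,\pi_a(r,y)$ for $y\le a$ and $r\le\delta$.

Choose $t\le\delta$ such that $\Ps_x(\Xs(t)(K)<\infty)>0$. Given the ancestor, the systems of its daughters are independent. By the second Borel--Cantelli lemma, with positive probability
\[
\sum_{s\le t}\pi_a(t-s,|\Delta X(s)|)\ind{|\Delta X(s)|\le a}<\infty .
\]
For small $r\le t/2$ there is no jump larger than $a$ in $[0,r]$, and $\pi_a(r,\cdot)\le\pi_a(t-s,\cdot)$ for $s\le r$. So \eqref{eq:sum} holds on this event. By the zero-one law it holds almost surely. Finally, the sum in \eqref{eq:sum} bounds the conditional probability, given the ancestor, that another cell exceeds $a$ by time $r$.
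\end{proof}

For the rest of this subsection, assume (v) and assume that $\Xs$ satisfies {\bf[N]}. Then so does $\Ys$. Fix $m\ge2$, let $I:=(1/m,m)$, and let $H:=\inf\{t:\omega(t)\notin I\}\le\zeta$. Put $a:=1/(3m)$, and use Corollary \ref{cor:agree}(a) with $K:=(a,\infty)$. Let $\pi$ be the minimum of the two functions $\pi_a$ associated with $X$ and $Y$. As $w$ is common to both systems,
\begin{equation}\label{eq:w}
1-w_s(y)\le\pi(r,y)\qquad\text{for } s\le r.
\end{equation}
Write $\omega^S:=\omega(\cdot\wedge S)$, and for $\epsilon>0$ define the stopping time
\[
S^\epsilon:=\epsilon\wedge H\wedge\inf\Big\{t:\ \sum_{s\le t}\pi(2\epsilon,|\Delta\omega(s)|)\ge\tfrac12\Big\}.
\]
The process $X^*$ coincides with a copy of $X$ for a positive time, and similarly for $Y^*$. So Lemma \ref{lem:sum} shows that \eqref{eq:sum} holds with $\pi$ under both $P_y^*$ and $Q^*_y$, for every $y$. In particular
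\begin{equation}\label{eq:pos}
\lim_{\epsilon\downarrow0}P^*_y(S^\epsilon>0)=1,\qquad y\in I.
\end{equation}

\begin{lem}\label{lem:local}
For $y\in I$, the pair $(S^\epsilon,\omega^{S^\epsilon})$ has the same law under $P^*_y$ and $Q_y^*$.
\end{lem}
\begin{proof}
Let $R:=S^\epsilon\wedge r$, with $r\ge0$. We claim that under either law, almost surely on $\{R<\zeta\}$,
\begin{equation}\label{eq:good}
\omega\in G_t\quad\text{for all $t>R$ close enough to $R$.}
\end{equation}
A locally largest path loses at most half its size in a jump, so $\omega(R)\ge1/(2m)>a$. Hence $\omega(t)\in K$ for such $t$. We split the product $W_t$ into three parts.
\begin{itemize}
\item For $t\le2\epsilon$, the jumps before $R$ contribute at least $1/2$, by \eqref{eq:w} and the definition of $S^\epsilon$.
\item A jump of size $z$ at time $R$ contributes $w_{t-R}(z)$. This is positive for small $t-R$, because $\Ps_z(\Xs(s)(K)\le1)\to1$ as $s\downarrow0$, by Lemma \ref{lem:sum}.
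\item For small $t-R$, the jumps in $(R,t]$ contribute at least $1/2$. This follows from the strong Markov property at $R$, together with \eqref{eq:sum} and \eqref{eq:w}.
\end{itemize}
This proves \eqref{eq:good}.

Let $A\in\F_R$ with $A\subset\{R<\zeta\}$, and put $R_n:=2^{-n}(\lfloor2^nR\rfloor+1)$. For each dyadic $t$, the set $A\cap\{R_n=t\}\cap G_t$ is an $\F^0_t$-measurable subset of $G_t$. It therefore has the same probability under both laws. Summing over $t$, letting $n\to\infty$ and using \eqref{eq:good}, we get $P^*_y(A)=Q_y^*(A)$.

In particular, the two laws agree on all events
\[
\{(S^\epsilon\wedge r_i,\ \omega(S^\epsilon\wedge r_i))\in B_i\text{ for }1\le i\le k\},\qquad B_i\subset[0,\infty)\times E.
\]
These events form a $\pi$-system. They generate the $\sigma$-field of $(S^\epsilon,\omega^{S^\epsilon})$, because if the stopped path dies, then $S^\epsilon$ is its lifetime.
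\end{proof}

\begin{prop}\label{prop:converse}
If $X$ and $Y$ are Feller, (v) holds and $\Xs$ satisfies {\bf[N]}, then $P^*_x=Q^*_x$ for all $x$.
\end{prop}
\begin{proof}
Fix $x\in I$. Call a stopping time $S\le H$ \emph{good} if $(S,\omega^S)$ has the same law under $P^*_x$ and $Q^*_x$. The time $0$ is good, and good times have two stability properties.

First, if good times $S_n$ increase to $S$, then $S$ is good. Indeed, the path stays in $I$ before $S$. So by Lemma \ref{lem:feller}, $\omega(t\wedge S_n)\to\omega(t\wedge S)$ for every $t$, almost surely under both laws.

Second, if $S$ is good, then so is the stopping time $S'$ equal to $S+S^\epsilon\circ\theta_S$ on $\{S<H\}$ and to $S$ elsewhere. Indeed $S'\le H$ and $\{S<H\}=\{S<\infty,\ \omega(S)\in I\}$. The pair $(S',\omega^{S'})$ is obtained by concatenating $(S,\omega^S)$ with $(S^\epsilon,\omega^{S^\epsilon})\circ\theta_S$. So the claim follows from the strong Markov property and Lemma \ref{lem:local}.

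Starting from $S_1=0$, choose good times $S_{n+1}\ge S_n$ with
\[
\Ex_x^*[\e^{-S_{n+1}}]\le\inf\big\{\Ex^*_x[\e^{-\tilde S}]:\ \tilde S\text{ good},\ \tilde S\ge S_n\big\}+1/n.
\]
Their limit $S$ is good, and every good $S'\ge S$ equals $S$ almost surely under $P_x^*$. By the second property and \eqref{eq:pos}, this forces $P^*_x(S<H)=0$. Since $S$ is good, also $Q^*_x(S<H)=0$. Thus the two laws agree on $\F_t^0\cap\{t<H\}$ for all $t$. Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Lemma \ref{lem:feller} and Proposition \ref{prop:direct} give (i)$\Rightarrow$(ii), and Proposition \ref{prop:construct} gives (ii)$\Rightarrow$(i). Assume (ii). By Proposition \ref{prop:regroup}, each of the two cell systems can be coupled with one and the same system driven by $X^*$. Taking them conditionally independent given that system proves (iii). Conversely, (iii) implies that the measures $\mu_{x,t}$ agree, whence (ii) by \eqref{eq:L}.

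The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v)$\Rightarrow$(vi) are immediate. Under {\bf[N]}, Proposition \ref{prop:converse} gives (v)$\Rightarrow$(ii). If the mean measures are locally finite, Corollary \ref{cor:agree}(b) gives (vi)$\Rightarrow$(ii). Finally, \cite[Lemma 3.2]{Shi} states that under {\bf[H]}
\begin{equation}\label{eq:H}
\Es_x\Big[\sum_{y\in\Xs(t)}f(t,y)\Big]\le f(0,x),
\end{equation}
so the mean measures are then locally finite.\qed

\begin{rem}
The Feller property was used only through Lemma \ref{lem:feller}. For arbitrary cell processes whose growth-fragmentations are almost surely locally finite at each time, (ii)--(v) are equivalent, by Corollary \ref{cor:agree}(a). They imply (i), and are equivalent to it under {\bf[R]}.
\end{rem}

\section{The self-similar case}\label{sec:ss}
Let $X$ be self-similar. It is strong Markov \cite{Lamperti}. By the compensation formula, it neither jumps nor is killed at a fixed time. If it dies without being killed, it tends to $0$ or $\infty$. The identity $\Ex_x[h(X(t))]=\Ex_1[h(xX(x^\alpha t))]$ then shows that $X$ is Feller. In view of Theorem \ref{thm:1}, our main task is to decide when {\bf[N]} holds.

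\subsection{The non-saturated case}
\begin{lem}\label{lem:nonsat}
If $X$ is not saturated, then $\Xs$ satisfies {\bf[N]}.
\end{lem}
\begin{proof}
Fix $x,a>0$. We show that $\Xs(t)((a,\infty))<\infty$ with positive probability for all small $t$. The five cases below cover the complement of \eqref{eq:sat}, since $\kappa(0)\le0$ forces $\Lambda$ to be finite.

If $\Lambda$ is finite, the ancestor does not jump during some initial time interval.

For the next two cases, note that when $\kappa(q)<\infty$, the compensation formula shows that
\[
\e^{q\xi(l)}+\sum_{r\le l}|\Delta\e^{\xi(r)}|^q-\kappa(q)\int_0^l\e^{q\xi(r)}dr
\]
is a martingale. If $\kappa(q)\le0$ for some $q>0$, optional stopping gives {\bf[H]} with $f(t,y)=y^q$; this case goes back to \cite{B17}. If $\alpha=0$, then {\bf[H]} holds with $f(t,y)=y^2\e^{-\kappa(2)t}$. In both cases \eqref{eq:H} applies.

If $\alpha>0$, we obtain the system from the one with index $0$ by Lamperti's time change along ancestral paths. By Lemma \ref{lem:sum}, in the latter system no cell but the ancestor exceeds $a$ before some L\'evy time $l_0>0$. Up to $l_0$, all ancestral paths are bounded by a finite random constant $c$. So at any time $t<l_0c^{-\alpha}$, every living cell is at a L\'evy time smaller than $l_0$, and $\Xs(t)((a,\infty))\le1$.

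Finally, let $\alpha<0$, and let $\xi$ have bounded variation, with drift $d$. Along any ancestral path, the size raised to the power $|\alpha|$ increases at rate at most $|\alpha d|$. So for small $t$, no descendant of a cell born with size at most $a/2$ exceeds $a$ by time $t$. With probability tending to $1$ as $t\downarrow0$, the ancestor has no jump larger than $a/2$ in $[0,t]$.
\end{proof}

\subsection{The saturated case}
We now assume \eqref{eq:sat} and write $\gamma:=-\alpha>0$. We use two classical facts about a spectrally negative L\'evy process of unbounded variation; see \cite[Chapter VII]{B96} and \cite[Chapter 8]{Kyprianou}. Its potential measures are absolutely continuous. Its first passage times above positive levels form a (possibly killed) subordinator without drift, so each of them is arbitrarily small with positive probability.

\begin{lem}\label{lem:pioneer}
There are $p,C>0$ such that $\pi_b(Cb^\gamma,y)\ge p$ whenever $0<y\le b$.
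\end{lem}
\begin{proof}
Start from size $1$ and, for $c>1$, cut each cell when it first exceeds $c$, as in Lemma \ref{lem:cut}. The remaining cells that are cut have size exactly $c$. Let $n(c)\in(0,\infty]$ be their expected number. By Lemma \ref{lem:cut} and scaling, $n(cc')=n(c)n(c')$.

We claim that $n(2)>1$. Otherwise $n$ is finite, measurable and multiplicative, so $n(c)=c^{-q}$ for some $q\ge0$. Let $H$ be the first passage time of $\xi$ above $\log2$, and put $V:=\Ex\int_0^H\e^{q\xi(l)}dl>0$, the integrand being $0$ after killing. A daughter of size $y$ contributes $n(2/y)=(y/2)^q$ to $n(2)$. Decomposing along the ancestor and multiplying by $2^q$, we get
\[
1=2^q\,{\rm P}(H<\infty)+\Ex\sum_{l<H}|\Delta\e^{\xi(l)}|^q=2^q\,{\rm P}(H<\infty)+(\kappa(q)-\Phi(q))V.
\]
As $\kappa(q)>\Phi(q)$, both $V$ and $\kappa(q)$ are finite. In particular $\Ex[\e^{q\xi(l)};l<H]\to0$ along some sequence $l\to\infty$. Dynkin's formula at time $l\wedge H$ then yields $2^q\,{\rm P}(H<\infty)=1+\Phi(q)V$. Hence $\kappa(q)V=0$, which contradicts \eqref{eq:sat}.

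Choose $t_0$ such that the expected number of cells cut at level $2$ before time $t_0$ exceeds $1$. Iterating and scaling, we find in the system started from $y$ a supercritical Galton--Watson process. Its $j$-th generation consists of cells of size $2^jy$, and each step from generation $j$ to generation $j+1$ takes time at most $t_0(2^jy)^\gamma$. Its survival probability $p>0$ does not depend on $y$. On survival, some cell exceeds $b$ by time
\[
\sum_{j:\,2^jy\le b}t_0(2^jy)^\gamma\le \frac{t_0\,b^\gamma}{1-2^{-\gamma}}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:density}
Let $b>0$ and let $B\subset E$ be Borel. On $(0,\infty)$, the function $s\mapsto P_b(X(s)\in B)$ vanishes if $B$ is Lebesgue-null. Otherwise it is bounded away from $0$ on every compact interval.
\end{lem}
\begin{proof}
We begin with occupation times. For a Borel set $B'$ and $0\le r_1<r_2$, let $O:=\int_{r_1}^{r_2}\ind{X(r)\in B'}dr$. If $B'$ is null, then $O=0$ almost surely, by absolute continuity of the potential measures. We claim that otherwise $P_b(O>0)>0$.

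Put $\delta:=(r_2-r_1)/2$. For every value of $\xi(l)$ before killing, the set of $y$ with $y\e^{\xi(l)}\in B'$ has positive measure. By Fubini's theorem, applied for small $l$, there is $y$ such that $X$, started from $y$, spends positive time in $B'$ before time $\delta$ with positive probability. Next, from any size, $X$ hits any given level within any given time with positive probability. Indeed, it can first go below the level by a quick succession of jumps, since $\Lambda\ne0$. It can then pass upwards in an arbitrarily short L\'evy time, and real time runs at a bounded rate below the level because $\alpha<0$. Finally, $P_c(\zeta>r_1)=P_1(\zeta>r_1c^\alpha)\to1$ as $c\to\infty$, so $P_b(\zeta>r_1)>0$. Thus, with positive probability, $X$ is alive at time $r_1$, hits $y$ before $r_1+\delta$, and then occupies $B'$ before $r_2$. This proves the claim.

To pass to fixed times, we insert a jump. Let $\epsilon>0$ be such that $\Lambda$ charges $(-\infty,-\epsilon]$. Let $\nu(r)$ count the jumps of $\log X$ in this half-line up to time $r$. Add a jump $z$ to $\xi$ at the L\'evy time that corresponds to real time $v<s$. The size at time $s$ becomes $\e^zX(r)$, where
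\[
r=v+\beta(s-v),\qquad\beta:=\e^{\alpha z}>1,
\]
and the count becomes $1+\nu(r)$. The L\'evy time element is $X(v)^\alpha dv$. Mecke's formula for the Poisson process of jumps of $\xi$, followed by the change of variable from $v$ to $r$, gives
\begin{equation}\label{eq:mecke}
P_b(X(s)\in B,\ \nu(s)\ge1)=\int_{(-\infty,-\epsilon]}\frac{\Lambda(dz)}{\beta-1}\int_s^{\beta s}\Ex_b\Big[\frac{X(v)^\alpha\,\ind{X(r)\in\e^{-z}B}}{1+\nu(r)}\Big]dr .
\end{equation}

If $B$ is null, the right-hand side vanishes. Letting $\epsilon\downarrow0$ proves the first assertion, because $\Lambda$ is infinite. If $B$ is not null, replace $X(v)^\alpha$ in \eqref{eq:mecke} by its lower bound $\inf_{[0,r]}X^\alpha$, which is positive when $r<\zeta$. The expectation then no longer depends on $s$. The resulting function of $s$ is lower semicontinuous by Fatou's lemma, and it is positive by the claim on occupation times. It is therefore bounded away from $0$ on compact intervals.
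\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
(a) By Theorem \ref{thm:1}, we must decide when $X^*$ and $Y^*$ have the same laws. The process $X^*$ is self-similar with index $\alpha$. Its L\'evy process $\xi^*$ is obtained from $\xi$ by replacing each jump $z<-\log2$ with $\log(1-\e^z)$. This is a switching transform in the sense of \cite{PW,Shi}, and it preserves the cumulant \cite[Lemma 2.2]{Shi}.

By \cite[Lemma 2.1]{Shi}, the cumulant determines the Gaussian coefficient, the killing rate, and the sum of the L\'evy measure and its image under $z\mapsto\log(1-\e^z)$. Once the L\'evy measure is known, it also determines the drift. The L\'evy measure of $\xi^*$ is carried by $[-\log2,0)$, so $\kappa$ determines the law of $\xi^*$. Hence $(\kappa,\alpha)$ determines the laws $P_x^*$.

Conversely, suppose that $P^*_x=Q^*_x$ for all $x$. If $\alpha\neq\tilde\alpha$, the two scaling properties show that the law of $X^*$ is invariant under all linear time changes. By right-continuity at $0$, $X^*$ is then constant, and so is $X$, which we have excluded. So $\alpha=\tilde\alpha$. Inverting Lamperti's transformation gives $\kappa=\tilde\kappa$.

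(b) By Lemma \ref{lem:nonsat}, it remains to treat a saturated $X$. Fix $x,t>0$. Almost surely no cell is born exactly at time $t$. If $B$ is null, Lemma \ref{lem:density}, applied to each cell given its birth time and initial size, shows that $\Xs(t)(B)=0$ almost surely.

Suppose that $B$ is not null. Choose $b$ with $Cb^\gamma\le t/4$. By Lemmas \ref{lem:explore}, \ref{lem:pioneer} and \ref{lem:density}, for all $y\le b$ and $r\in[t/2,t]$,
\[
\Ps_y(\Xs(r)(B)\ge1)\ \ge\ p\inf_{t/4\le s\le t}P_b(X(s)\in B)\ >\ 0 .
\]
Since $\Lambda$ is infinite, the ancestor has infinitely many daughters of size at most $b$ born before $t/2$. Their systems are conditionally independent. So $\Xs(t)(B)=\infty$ almost surely, by the second Borel--Cantelli lemma. In particular {\bf[N]} fails.

(c) If $(\kappa,\alpha)=(\tilde\kappa,\tilde\alpha)$, apply (a) and Theorem \ref{thm:1}. If both processes are saturated, then by (b) all counts at positive times are almost surely equal to the same constants for $\Xs$ and $\Ys$. Conversely, suppose that the finite-dimensional distributions agree and that one process, say $X$, is not saturated. Then $\Xs$ satisfies {\bf[N]}. By Theorem \ref{thm:1}, $X$ and $Y$ can be coupled to form a bifurcator, and (a) gives $(\kappa,\alpha)=(\tilde\kappa,\tilde\alpha)$.\qed

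\begin{thebibliography}{99}
\bibitem{B96} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.
\bibitem{B17} J. Bertoin, \emph{Markovian growth-fragmentation processes}, Bernoulli \textbf{23} (2017).
\bibitem{BCK} J. Bertoin, N. Curien and I. Kortchemski, \emph{Random planar maps and growth-fragmentations}, Ann. Probab. \textbf{46} (2018).
\bibitem{BCR} J. Bertoin, N. Curien and A. Riera, \emph{Self-similar Markov trees and scaling limits}, arXiv:2407.07888.
\bibitem{BS} J. Bertoin and R. Stephenson, \emph{Local explosion in self-similar growth-fragmentation processes}, Electron. Commun. Probab. \textbf{21} (2016); arXiv:1602.04957.
\bibitem{CHQ} N. Curien, X. Hu and D. Qian, \emph{Critical self-similar Markov trees}, arXiv:2603.16408.
\bibitem{INW} N. Ikeda, M. Nagasawa and S. Watanabe, \emph{A construction of Markov processes by piecing out}, Proc. Japan Acad. \textbf{42} (1966).
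\bibitem{Jagers} P. Jagers, \emph{General branching processes as Markov fields}, Stochastic Process. Appl. \textbf{32} (1989).
\bibitem{Kallenberg} O. Kallenberg, \emph{Stability of critical cluster fields}, Math. Nachr. \textbf{77} (1977).
\bibitem{Kyprianou} A. E. Kyprianou, \emph{Fluctuations of L\'evy processes with applications}, second edition, Springer, 2014.
\bibitem{Lamperti} J. Lamperti, \emph{Semi-stable Markov processes. I}, Z. Wahrsch. Verw. Gebiete \textbf{22} (1972).
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. \textbf{23} (1995).
\bibitem{PW} J. Pitman and M. Winkel, \emph{Regenerative tree growth: Markovian embedding of fragmenters, bifurcators, and bead splitting processes}, Ann. Probab. \textbf{43} (2015); arXiv:1304.0802.
\bibitem{Shi} Q. Shi, \emph{Growth-fragmentation processes and bifurcators}, Electron. J. Probab. \textbf{22} (2017), no.~15. Statement numbers refer to the March 2016 version of arXiv:1603.08495.
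\bibitem{ShiOU} Q. Shi, \emph{A growth-fragmentation model related to Ornstein--Uhlenbeck type processes}, arXiv:1702.01091.
\bibitem{Tsirelson} B. Tsirelson, \emph{Brownian local minima, random dense countable sets and random equivalence classes}, Electron. J. Probab. \textbf{11} (2006), 162--198.
\end{thebibliography}
\end{document}
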